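# Classification of modules for exceptional Dedekind-like rings and other nodal rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tame–wild dichotomy of Klingler and Levy for commutative noetherian rings leaves one case undecided: Dedekind-like rings whose normalization involves an inseparable extension of residue fields. We show that such a local ring is tame by listing its indecomposable finitely generated modules. More generally, we classify complexes of finitely generated projective modules over a nodal ring, with no splitting or separability condition on its residue algebras. The proof uses functorial filtrations indexed by possibly infinite words, built in both directions of a word at once.

## 1. Introduction

Let $\Gamma$ be a discrete valuation ring with maximal ideal $\pi\Gamma$ and residue field $F$, and let $k$ be a subfield with $[F:k]=2$. The inverse image $R$ of $k$ in $\Gamma$ is called an *unsplit Dedekind-like ring*. It is *exceptional* if $F/k$ is inseparable. An example is $k[[u,v]]/(v^2-\alpha u^2)$, where $k$ has characteristic 2 and $\alpha\in k$ is not a square. We do not assume that $R$ is complete or contains a field.

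Klingler and Levy [KL1] proved that a complete local commutative noetherian ring is finite-length wild unless it is a Klein ring or a homomorphic image of a Dedekind-like ring. In [KL2] they classified the finitely generated modules for Klein rings and for non-exceptional complete local Dedekind-like rings. They left open whether exceptional rings are tame or wild, and this is the possible exception in characteristic 2 to the dichotomy in [KL3]. Extension of scalars does not help: adjoining $\sqrt\alpha$ to the example gives the wild ring $F[[u,w]]/(w^2)$.

We solve this problem within a larger class of rings. Call a noetherian ring $A$ *nodal* if it is a subring of a ring $H$ with the same Jacobson radical $J$, such that

- (a) $A$ and $H$ are semiperfect, and $H$ is a finite product of non-artinian hereditary noetherian prime rings;
- (b) $D=H/J$ is a finite-dimensional algebra over a field $k$, $B=A/J$ is a subalgebra, and $k$ acts centrally on $L=J/J^2$;
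- (c) $H\otimes_AU$ has length at most two over $A$ for every simple $A$-module $U$.

This includes $R$, with $H=\Gamma$, and all nodal orders over complete discrete valuation rings. Modules are left modules, and unadorned tensor products are over $D$. We put
$$E=\operatorname{End}(D_B),\qquad K=E/D,$$
where $D$ is embedded in $E$ by left multiplication. The functor $D\otimes_B-$ is an equivalence from $B$-modules to $E$-modules, so $E$ is semisimple. If $S$ is a simple $D$-module, then $K\otimes S$ is simple or zero (Lemma 3.1). The $D$-bimodule $L$ is invertible.

### Words

A *letter* is a triple $(i,c,S)$. Here $i\in\mathbb Z$ is its *degree*, $c\in\{0,\pm1,\pm\frac12,\pm\frac13,\dots\}$, and $S$ is a simple $D$-module up to isomorphism. It is a *source*, *stalk* or *target* according as $c>0$, $c=0$ or $c<0$. Let $t$ be the involution which fixes stalks and exchanges
$$(i,\tfrac1n,L^{\otimes n}\otimes S)\quad\text{and}\quad(i-1,-\tfrac1n,S).$$
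We fix any total order on the simple $D$-modules, and order letters lexicographically.

A *word* is a non-empty set $C$ of *vertices*, with two involutions $s,t$ and a letter $\ell(x)=(i_x,c_x,S_x)$ for each vertex $x$, satisfying the following.

- (W1) $\ell(tx)=t\ell(x)$, and $tx=x$ if $\ell(x)$ is a stalk.
- (W2) $i_{sx}=i_x$. If $K\otimes S_x\neq0$ then $S_{sx}\cong K\otimes S_x$, and otherwise $sx=x$.
- (W3) The group $\langle s,t\rangle$ is transitive on $C$, and each degree occurs finitely often.
- (W4) If $\ell(gx)=\ell(gy)$ for all $g\in\langle s,t\rangle$, then $x=y$.

A vertex is *special* if $sx=x$. Joining each $x$ to $sx$ and $tx$ produces a cycle or a line, possibly infinite. An end of a line is a stalk or is special. If $x\ne sx$, we write $x<sx$ when the sequence
$$\ell(x),\ \ell(stx),\ \ell((st)^2x),\ \dots$$
is lexicographically smaller than the corresponding sequence for $sx$. The two sequences are different, by Lemma 2.1.

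A *representation* $G$ of $C$ consists of a finite direct sum $G_x$ of copies of $S_x$ for each vertex $x$, together with

- an isomorphism $G_x\to L^{\otimes n}\otimes G_{tx}$ whenever $c_x=1/n$;
- an isomorphism $K\otimes G_x\to G_{sx}$ whenever $x<sx$;
- an $E$-module structure on $G_x$, extending its $D$-module structure, whenever $x$ is special.

Let $\Delta=\operatorname{End}_D(S_x)^{op}$ for some vertex $x$. By Lemma 3.2, representations of $C$ are the finite-dimensional modules for one of the rings
$$\Delta,\qquad E_y,\qquad E_y*_\Delta E_z,\qquad \Delta[T,T^{-1};\varphi].$$
The first three occur for a line with no special vertex, one special vertex $y$, and two special vertices $y,z$. The last occurs for a cycle. Here $E_y$ and $E_z$ are semisimple rings of dimension at most two over $\Delta$.

### Complexes given by words

Given a representation $G$ of $C$, form the graded $E$-module
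$$W=\bigoplus_{x=sx}G_x\ \oplus\ \bigoplus_{x<sx}E\otimes G_x .$$
Choosing $D$-linear sections of the projections $E\otimes G_x\to K\otimes G_x\cong G_{sx}$, we identify $W$ with $\bigoplus_xG_x$.

For a stalk or target $x$, let $P_x$ be a projective cover of $G_x$ over $H$. If $c_x=1/n$, let $P_x=J^nP_{tx}$, whose top is identified with $G_x$. The inclusions $P_x\to P_{tx}$ make $Y=\bigoplus_xP_x$ a complex with $Y/JY=W$. Write $W=D\otimes_BV$, and let $X(C,G)$ be the inverse image of $V$ in $Y$. It is a complex of finitely generated projective $A$-modules, and up to isomorphism it does not depend on the choices.

**Theorem 1.1.** *Let $A$ be a nodal ring.*

*(i) The complex $X(C,G)$ is indecomposable if and only if $G$ is. If $G\ne0$, the complex determines the pair $(C,G)$ up to isomorphism.*

*(ii) Every complex of finitely generated projective $A$-modules, bounded or not, is homotopy equivalent to a direct sum of indecomposable complexes $X(C,G)$, only finitely many of which are non-zero in each degree. The summands are unique up to isomorphism and order.*

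*(iii) The indecomposable finitely generated $A$-modules are, without repetition, the modules $H_0(X(C,G))$ for which $G$ is indecomposable and $C$ lies in degrees $0,1$ and has a vertex of degree $0$. Finitely generated modules have the Krull–Remak–Schmidt property.*

### Modules for Dedekind-like rings

For $R$ the answer is explicit. There is only one simple $D$-module, so letters are pairs $(i,c)$. Fix $\theta\in\Gamma\setminus R$, and use the same symbol for its residue in $F$.

Let $C$ be a word in degrees $0,1$, and let $r\ge1$. Let $X_i$ be the free $R$-module with a row $e_x$ of $r$ basis elements for each vertex $x$ of degree $i$. Put
$$b_x=e_x+\theta e_{sx}\quad\text{if }x<sx,\qquad b_x=e_x\quad\text{otherwise.}$$
These rows form $\Gamma$-bases of the $\Gamma\otimes_RX_i$. For $x$ of degree 1 define
$$d\,b_x=\pi^n b_{tx}\quad\text{if }c_x=1/n,\qquad d\,b_x=0\quad\text{if }c_x=0 .$$
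If $C$ is a cycle or has two special vertices, fix one of its sources $x$ once and for all. At that source put instead $d\,b_x=\pi^nb_{tx}\tilde T$, where $\tilde T$ lifts a matrix $T\in GL_r(F)$. Then $d$ maps $X_1$ into $X_0$, and we write $M(C,T)$ for the cokernel.

Our main result is the following.

**Theorem 1.2.** *Let $R$ be an unsplit Dedekind-like ring, exceptional or not. Every finitely generated $R$-module is a direct sum of indecomposables in an essentially unique way. The indecomposables are, without repetition, the following modules $M(C,T)$, where $C$ runs through the words in degrees $0,1$ up to isomorphism.*

*(i) $C$ is a line with at most one special vertex, other than a single vertex of degree $1$, and $r=1$, $T=1$.*

*(ii) $C$ is a cycle, and $T$ is the companion matrix of a power of a monic irreducible polynomial over $F$ with non-zero constant term.*

*(iii) $C$ has two special vertices, and $T=1+\theta N$ or $T=\theta-\Phi$. Here $N$ is a nilpotent Jordan block, and $\Phi$ is the companion matrix of a power of a monic irreducible polynomial over $k$ other than the minimal polynomial of $\theta$.*

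*In particular every indecomposable has torsion-free rank at most two.*

For example, the line with letters $(0,0),(0,-1),(1,1),(1,0)$, joined in turn by $s,t,s$, gives the module $R^2/\pi\Gamma(1,\theta)\cong\Gamma$.

Together with [KL1, KL2], Theorem 1.2 shows that every complete local commutative noetherian ring is either finite-length wild or has a classification of its finitely generated modules. Modules of finite length are sums of modules over completed localizations, so for them the dichotomy now holds over every commutative noetherian ring. We do not revisit the genus theory in [KL3] for modules of infinite length over non-local rings.

Both theorems are proved in §8. Dedekind-like rings were studied by Levy [L], and nodal algebras by Drozd [D]. Over an algebraically closed field, the derived categories of nodal algebras were classified by Burban and Drozd [BD], and our reduction in §5 is their method of triples. Bennett-Tennenhaus [B] treated complexes over complete gentle algebras by functorial filtrations. Bennett-Tennenhaus and Crawley-Boevey [BC] classified finite-dimensional modules for semilinear clannish algebras, and found parameter rings of the four kinds above. Their operators are twisted by automorphisms, whereas an exceptional ring requires a derivation. I know of no earlier classification in the exceptional case.

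The method goes back to Gelfand and Ponomarev [GP] and Ringel [R]. We follow the version of Crawley-Boevey [CB2], in which infinite words index the filtrations and finiteness is only required locally. The rule for orienting a pair $x,sx$ is the one familiar from clans [CB1, Bo].

The obstacle is that a derivation need not take $F$-subspaces to $F$-subspaces, so the usual subspaces attached to one-sided words are not $F$-linear. We therefore refine a single flag repeatedly, reading one more letter on each side of a vertex at each stage. Iterated refinement of a flag also occurs in Oort's canonical filtration [O]. The Splitting Lemma of [CB2] is replaced by our Lifting Lemma 4.2.

## 2. More about words

Let $I_0$ be the set of letters, and let $I_{r+1}=I_r\times I_r\times I_r$, ordered lexicographically. We call the elements of these sets *indices*. An index inherits from its first coordinate its degree and its status as source, stalk or target. The involution $t$ acts on the first coordinate.

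If $x$ is a vertex or an index, then $x^+$ and $x^-$ denote the source and the target in $\{x,tx\}$. For a stalk both mean $x$. For a vertex $x$ define
$$\iota_0(x)=\ell(x),\qquad \iota_{r+1}(x)=\big(\iota_r(x),\ \iota_r(sx^+),\ \iota_r(sx^-)\big).\tag{1}$$
By induction $\iota_r(tx)=t\iota_r(x)$. Let $\mathcal W$ be the disjoint union of one word from each isomorphism class.

**Lemma 2.1.** *Distinct elements of $\mathcal W$ have distinct indices $\iota_r$ for large $r$, so the indices define a total order on $\mathcal W$. On a pair $x\ne sx$ it is the order described in the introduction.*

*Proof.* The sequence of indices of $x$ determines those of $tx$ and $sx$, and hence all the letters $\ell(gx)$. If $x$ and $y$ have the same indices, then by (W4) the rule $gx\mapsto gy$ is an isomorphism of words. Thus they lie in the same word, and $x=y$ by (W4).

Put $p_j(x)=\ell((st)^jx)$. We claim that if
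$$p_j(x)=p_j(y)\quad\text{and}\quad p_j(sx)=p_j(sy)\qquad\text{for all }j<r,$$
then $\iota_r(x),\iota_r(y)$ compare in the same way as $p_r(x),p_r(y)$. This is trivial for $r=0$.

Suppose the hypothesis holds for $r+1$. Then the claim for $r$ applies to the pairs $(x,y)$, $(sx,sy)$ and $(stx,sty)$. For the last pair, use $p_j(stx)=p_{j+1}(x)$, $p_0(tx)=tp_0(x)$ and $p_j(tx)=p_{j-1}(sx)$ for $j\geq1$. The first two pairs have equal indices $\iota_r$, and the third compares as $p_{r+1}(x),p_{r+1}(y)$. The claim for $r+1$ follows from (1).

Now take $y=sx\ne x$. By the claim and the first assertion, $p_r(x)\ne p_r(sx)$ for some $r$, and the least such $r$ decides the order. ∎

## 3. The extension $D\subseteq E$

We write $\operatorname{add}S$ for the category of finite direct sums of copies of $S$.

**Lemma 3.1.** *Let $S$ be a simple $D$-module.*

*(i) $E\otimes S\cong\operatorname{Hom}_D(E,S)$, and this has length at most two over $D$.*

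*(ii) Suppose $S'=K\otimes S\ne0$. For any $E$-module $W$, the projection $E\otimes S\to S'$ induces a bijection*
$$\operatorname{Hom}_E(W,E\otimes S)\to\operatorname{Hom}_D(W,S').$$
*Moreover $K\otimes S'\cong S$, and $K\otimes-$ is an equivalence $\operatorname{add}S\to\operatorname{add}S'$.*

*(iii) If a non-zero $E$-module lies in $\operatorname{add}S$, then $K\otimes S$ is zero or isomorphic to $S$.*

*Proof.* (i) For finite-dimensional modules over a semisimple $k$-algebra, $\dim\operatorname{Hom}(X,Y)=\dim\operatorname{Hom}(Y,X)$. Hence the left and right adjoints of restriction from $E$ to $D$ take isomorphic values on $S$.

Under the equivalence between $B$-modules and $E$-modules, this restriction functor becomes $D\otimes_B-$, whose right adjoint is restriction to $B$. Thus $\operatorname{Hom}_D(E,S)\cong D\otimes_BS$.

If $S$ is simple over $B$, the bound follows from condition (c). Otherwise let $U$ be any simple $B$-submodule of $S$. Since $D\otimes_BU$ maps onto $S$, condition (c) forces $S$ to have length two over $B$ and $D\otimes_BU\cong S$. Hence $D\otimes_BS\cong S^2$.

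(ii) The projection corresponds to an $E$-linear map $E\otimes S\to\operatorname{Hom}_D(E,S')$, whose kernel is an $E$-submodule contained in $S$. As $S$ is simple and generates $E\otimes S\ne S$, the kernel is zero. By (i) the map is bijective, which gives the first assertion.

It also gives $E\otimes S\cong E\otimes S'$, and comparing composition factors shows that $K\otimes S'\cong S$. The functor $K\otimes-$ therefore induces embeddings of $k$-algebras in both directions between $\operatorname{End}_D(S)$ and $\operatorname{End}_D(S')$. By dimension they are bijective.

(iii) Let $W$ be such a module. If $S'$ is non-zero and not isomorphic to $S$, then $\operatorname{Hom}_E(W,E\otimes S)=0$ by (ii). But $\operatorname{Hom}_E(E\otimes S,W)\ne0$, and $E$ is semisimple, a contradiction. ∎

**Lemma 3.2.** *The category of representations of a word is equivalent to the category of finite-dimensional modules for the ring given in the introduction.*

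*Proof.* For a special vertex $y$, put $E_y=\operatorname{End}_E(E\otimes S_y)^{op}$. By (W2) the module $E\otimes S_y$ lies in $\operatorname{add}S_y$. Thus the functor
$$\operatorname{Hom}_D(S_y,-)=\operatorname{Hom}_E(E\otimes S_y,-)$$
identifies $E$-modules in $\operatorname{add}S_y$ with $E_y$-modules. The ring $E_y$ is semisimple, and has dimension at most two over $\operatorname{End}_D(S_y)^{op}$.

Each edge joining distinct vertices carries an equivalence between the two categories $\operatorname{add}S_x$, by Lemma 3.1 and the invertibility of $L$. On a line, use these equivalences and the given isomorphisms to identify all the $G_x$ with one $\Delta$-space. What remains is an action of $E_y$ for each special vertex $y$. On a cycle, do the same with one edge omitted. That edge then carries a semilinear bijection. ∎

## 4. Flags

Let $I$ be a totally ordered set. A *flag* on a finite-dimensional $E$-module $W$ is a family of $D$-submodules of the form $W_{\le a}=\bigoplus_{b\le a}W^b$, for some decomposition $W=\bigoplus_{a\in I}W^a$ over $D$. Its *pieces* are the quotients $\operatorname{gr}_aW=W_{\le a}/W_{<a}$. Morphisms are $E$-linear maps which preserve the flags.

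There are two kinds of *standard* flagged module.

- A module is *pure of index $a$* if $\operatorname{gr}_aW$ is its only piece.
- A module has *type $(a,b)$*, where $a<b$, if $W=E\otimes Q$ for a $D$-module $Q$ with no non-zero summand killed by $K\otimes-$, and $W_{<a}=0$, $W_{\le a}=W_{<b}=Q$, $W_{\le b}=W$.

In the first case we call $a$ its own *partner*, and in the second we call $a$ and $b$ partners of each other. Lemma 3.1(ii) extends additively to such modules $Q$. In particular, $Q$ contains no non-zero $E$-submodule of $E\otimes Q$.

**Lemma 4.1.** *Every flagged module is a direct sum of standard ones.*

*Proof.* Let $a$ be minimal with $W_{\le a}\ne0$. Choose a simple $D$-submodule $S\subseteq W_{\le a}$, and let $b$ be minimal with $ES\subseteq W_{\le b}$. By induction on dimension, it suffices to show that $ES$ is standard and is a retract of the flagged module $W$.

If $b=a$, then $ES$ is pure, and any $E$-linear retraction preserves the flags.

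If $b>a$, then $ES\cong E\otimes S$ and $ES\cap W_{<b}=S$, since $E\otimes S$ has length at most two. So $ES$ has type $(a,b)$. Extend the projection $ES\to ES/S$ to a $D$-linear map on $W$ which vanishes on $W_{<b}$. By Lemma 3.1(ii) this lifts to an $E$-linear map $W\to ES$. The lift is the identity on $ES$, by uniqueness, and it sends $W_{<b}$ into $S$. ∎

For a $D$-submodule $U$, let $U^\flat$ be the largest $E$-submodule contained in $U$. The *partner filtration* on $\operatorname{gr}_aW$ has as its term of index $b$ the image of
$$W_{\le a}\cap EW_{\le b}\quad(b<a),\qquad\qquad W_{\le a}\cap(W_{\le b})^\flat\quad(b\ge a).$$
It is functorial and commutes with direct sums. On a standard module it has a single jump, at the partner of $a$.

We say that a map *lowers* a filtration if it sends each term of index $\le b$ into the term of index $<b$.

**Lemma 4.2** (Lifting Lemma). *Let $W,W'$ be flagged modules, and let $\phi:\operatorname{gr}_aW\to\operatorname{gr}_aW'$ be a $D$-linear map which lowers the partner filtration. Then some morphism $g:W\to W'$ induces $\phi$ on $\operatorname{gr}_a$ and zero on all other pieces.*

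*Proof.* By Lemma 4.1 we may assume that $W$ and $W'$ are standard, and that the partners $b$ and $b'$ of $a$ in them satisfy $b'<b$.

Suppose $b>a$, so that $W=E\otimes Q$ with $Q=\operatorname{gr}_aW$. Lift $\phi$ to a $D$-linear map $Q\to W'_{\le a}$, and extend it to an $E$-linear map $g$. Since $W'=W'_{<b}$, this is a morphism and induces zero on $\operatorname{gr}_b$.

Suppose $b\le a$. Then $W=W_{\le a}$, and $W'=E\otimes Q'$ has type $(b',a)$. By Lemma 3.1(ii), the composite
$$W\to\operatorname{gr}_aW\xrightarrow{\ \phi\ }\operatorname{gr}_aW'=K\otimes Q'$$
lifts to an $E$-linear map $g:W\to W'$. It sends $W_{<a}$ into $Q'\subseteq W'_{<b}$, so it has the required properties. ∎

## 5. From complexes to flags

We use the following consequences of the structure theory of semiperfect hereditary noetherian rings [M]. The ideal $J$ of $H$ is invertible. The non-zero submodules of an indecomposable projective $H$-module $P$ are the $J^nP$, and they are projective. Every finitely generated $H$-module is a direct sum of modules $P$ and $P/J^nP$.

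From now on, complexes have finitely generated projective terms. A complex $X$ is *minimal* if $dX\subseteq JX$. Over a semiperfect ring every complex is homotopy equivalent to a minimal one, which is unique up to isomorphism.

A *glued flag* is a graded $E$-module $W=\bigoplus W_i$ with the following structure. Each $W_i$ is finite dimensional and has a flag indexed by the letters of degree $i$, with $\operatorname{gr}_{(i,c,S)}W\in\operatorname{add}S$. For each source $a=(i,1/n,S)$ there is a *gluing* isomorphism
$$\operatorname{gr}_aW\to L^{\otimes n}\otimes\operatorname{gr}_{ta}W .$$
Morphisms are graded $E$-linear maps which preserve the flags and commute with the gluings.

**Lemma 5.1.** *There is an additive functor from minimal complexes over $A$ to glued flags which is full, dense and reflects isomorphisms. It commutes with direct sums which are finite in each degree.*

*Proof.* Given $X$, let $Y=H\otimes_AX$ and $V=X/JX$. Then $W=Y/JY=D\otimes_BV$ is an $E$-module, and $X$ is the inverse image of $V$ in $Y$. Hence chain maps $X\to X'$ are the same as chain maps $Y\to Y'$ whose reduction modulo $J$ is $E$-linear.

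As $H$ is hereditary, $Y$ is a direct sum of one-term complexes $P$ and two-term complexes $J^nP\hookrightarrow P$, with $P$ indecomposable and $n\geq1$. Give the top of a one-term complex the value $c=0$. Give the tops of $J^nP$ and $P$ in a two-term complex the values $1/n$ and $-1/n$. This defines a flag on each $W_i$, and the identifications $J^nP/J^{n+1}P=L^{\otimes n}\otimes P/JP$ define the gluings.

We claim that the reductions of chain maps $Y\to Y'$ are exactly the graded $D$-linear maps which preserve flags and commute with gluings. It suffices to consider indecomposable summands.

An arbitrary homomorphism from a source to a stalk or target of the same degree, or from a stalk to a stalk or target, is a chain map. A chain map is zero in the directions stalk to source, target to source and target to stalk.

It remains to consider $J^nP\hookrightarrow P$ and $J^mP'\hookrightarrow P'$ in the same two degrees. A chain map is a map $v:P\to P'$ which restricts to a map $u:J^nP\to J^mP'$. Write bars for reductions modulo $J$.

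- If $n>m$, then $\bar v$ is arbitrary and $\bar u=0$.
- If $n=m$, then $\bar v$ is arbitrary and $\bar u=L^{\otimes n}\otimes\bar v$.
- If $n<m$, then $\bar v=0$ and $\bar u$ is arbitrary, since $J$ is invertible.

This proves the claim. Thus $X\mapsto W$ is a well-defined full functor. It reflects isomorphisms by Nakayama's Lemma, and its compatibility with direct sums is clear.

Finally let $W$ be a glued flag. Split its flags over $D$ and take projective covers, as in the introduction, to obtain a minimal complex $Y$ over $H$ with the given flags and gluings. Write $W=D\otimes_BV$, and let $X$ be the inverse image of $V$ in $Y$. It is a subcomplex, since $dY\subseteq JY\subseteq X$.

If $P$ is a projective cover of $V_i$ over $A$, a lift $P\to X_i$ induces an isomorphism $H\otimes_AP\to Y_i$, by Nakayama's Lemma. Hence $P\cong X_i$. So $X$ is a minimal complex with glued flag $W$. ∎

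The proof shows that the glued flag of $X(C,G)$ is the module $W=\bigoplus G_x$ of the introduction, with $G_x$ placed at the letter $\ell(x)$ and with the gluings given by $G$.

## 6. Functorial filtration given by words

Let $W$ be a glued flag. For each $r\geq0$ we construct *stage $r$* flags on the $W_i$, indexed by $I_r$, with gluings between the pieces of indices $a$ and $ta$. Stage 0 is the given structure. Since $L^{\otimes n}\otimes-$ is an equivalence, we can use a gluing to identify submodules and maps of $\operatorname{gr}_aW$ with those of $\operatorname{gr}_{ta}W$. We do so without further comment.

Suppose stage $r$ has been constructed, and let $a\in I_r$. The piece $\operatorname{gr}_aW$ carries two filtrations by $D$-submodules. They are the partner filtration $\mathcal F^+$ of $\operatorname{gr}_{a^+}W$ and the partner filtration $\mathcal F^-$ of $\operatorname{gr}_{a^-}W$. At stage $r+1$, we define $W_{\le(a,b,c)}$ to be the inverse image in $W_{\le a}$ of
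$$\mathcal F^+_{<b}+(\mathcal F^+_{\le b}\cap\mathcal F^-_{\le c}).$$
Two filtrations of a semisimple module are split by a common bigrading. In terms of such a bigrading, the new flag orders the bidegrees $(b,c)$ lexicographically. The gluings induce gluings of the new pieces.

By induction, a morphism of glued flags preserves the flags and commutes with the gluings at every stage. The construction commutes with direct sums which are finite in each degree.

**Lemma 6.1.** *Let $W,W'$ be glued flags and let $\Sigma\subseteq\mathbb Z$. Let $f:W\to W'$ be a graded $E$-linear map which preserves the stage $r+1$ flags, and commutes with the stage $r+1$ gluings at sources with degree in $\Sigma$. Then there is a graded $E$-linear map $g$, lowering the stage $r+1$ flags, such that $f+g$ commutes with the stage $r$ gluings at sources with degree in $\Sigma$.*

*Proof.* The map $f$ preserves the coarser flags of stage $r$. Let $a\in I_r$ be a source with degree in $\Sigma$. By hypothesis,
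$$\epsilon=\operatorname{gr}_{ta}f-\operatorname{gr}_af$$
lowers the lexicographic filtration. Choose bigradings of $\operatorname{gr}_aW$ and $\operatorname{gr}_aW'$ which split $\mathcal F^\pm$. Write $\epsilon=\epsilon^++\epsilon^-$, where $\epsilon^+$ consists of the components which decrease $b$, and $\epsilon^-$ of those which preserve $b$ and decrease $c$.

Then $\epsilon^+$ lowers $\mathcal F^+$ and $\epsilon^-$ lowers $\mathcal F^-$. Apply the Lifting Lemma to the stage $r$ flags in the degrees of $a$ and $ta$. It gives a map $g_a$ inducing $\epsilon^+$ on $\operatorname{gr}_a$, $-\epsilon^-$ on $\operatorname{gr}_{ta}$, and zero on all other pieces. Thus $f+g_a$ commutes with the gluing at $a$.

Both $\epsilon^+$ and $\epsilon^-$ lower the lexicographic filtration, so $g_a$ lowers the stage $r+1$ flags. Take $g=\sum_ag_a$. This sum is finite in each degree. ∎

Since $W_i$ is finite dimensional, its flags eventually stop being refined. We call the result the *limit flag*. Let $\Omega$ be the set of non-zero pieces of the limit flags. Each $x\in\Omega$ lies within a stage $r$ piece, whose index we denote by $j_r(x)$. We put $\ell(x)=j_0(x)$. The gluings define an involution $t$ of $\Omega$, fixing the stalks.

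The partner filtration of a limit piece has only one jump, as otherwise the piece would be refined further. By Lemma 4.1, taking partners therefore defines an involution $s$ of $\Omega$.

**Lemma 6.2.** *The set $\Omega$ is a union of pairwise non-isomorphic words, so is identified with a subset of $\mathcal W$. Moreover $j_r(x)=\iota_r(x)$ for all $x$ and $r$.*

*Proof.* Decompose each $W_i$ into standard modules for its limit flag. Choosing $D$-complements in them, write $W=\bigoplus_{x\in\Omega}Q_x$, where $Q_x$ maps isomorphically onto the piece $x$.

These summands are also standard for the stage $r$ flag. Indeed, a summand of type $(x,y)$ acquires type $(j_r(x),j_r(y))$, or becomes pure if these indices are equal. Hence the partner filtration on a stage $r$ piece is split by the $Q_x$, with $Q_x$ in degree $j_r(sx)$.

Write $j_{r+1}(x)=(a,b,c)$. If $x$ is a source or a stalk, then $\mathcal F^+$ is the partner filtration of $\operatorname{gr}_aW$, so $b=j_r(sx)$. For a stalk also $c=b$.

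If $x$ is a target, then $\mathcal F^-$ is the partner filtration of $\operatorname{gr}_aW$. The filtration $\mathcal F^+$ is a coarsening of the limit flag, so it too is split by the summands $Q_y$. These summands thus form a common bigrading, and $c=j_r(sx)$.

Since $j_{r+1}(tx)=(ta,b,c)$, we conclude in all cases that $b=j_r(sx^+)$ and $c=j_r(sx^-)$. So the $j_r$ satisfy the recursion (1).

Distinct pieces have distinct indices for large $r$. By (1), the indices of $x$ depend only on the letters $\ell(gx)$. This gives (W4), and shows that distinct $\langle s,t\rangle$-orbits are non-isomorphic. Conditions (W1) and (W3) are clear, and (W2) follows from Lemma 3.1. ∎

## 7. Refined functors

By Lemma 6.2, the limit flags of all glued flags are indexed by the same ordered set $\mathcal W$, and morphisms preserve them. For $x\in\mathcal W$ define the *refined functor*
$$F_x(W)=W_{\le x}/W_{<x}.$$

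For a word $C$, the spaces $F_x(W)$ with $x\in C$ form a representation $F_C(W)$, as follows. The isomorphisms along $t$ are the gluings. If $x$ is special, then
$$F_x(W)=(W_{\le x})^\flat/(W_{<x})^\flat$$
is an $E$-module. If $x<sx$, then multiplication by $E$ on $W_{\le x}\cap(W_{\le sx})^\flat$ induces an isomorphism $K\otimes F_x(W)\to F_{sx}(W)$. Both assertions are read off from a decomposition into standard modules, in which $x$ and $sx$ occur only as partners of each other. The formulas show that $F_C$ is a functor.

**Lemma 7.1.** *If $W$ is the glued flag of $X(C,G)$, then $F_C(W)\cong G$, and $F_{C'}(W)=0$ for $C'\not\cong C$.*

*Proof.* We show by induction that at stage $r$
$$W_{\le a}=\bigoplus_{\iota_r(x)\le a}G_x$$
in each degree, and that the gluings are the direct sums of those of $G$. This holds at stage 0.

Suppose it holds at stage $r$. By Lemma 2.1, $x<sx$ implies $\iota_r(x)\le\iota_r(sx)$. Thus each summand $E\otimes G_x$ is standard, as is each $G_x$ with $x$ special. It follows that the $G_x$ split both filtrations $\mathcal F^\pm$, with $G_x$ in bidegree $(\iota_r(sx^+),\iota_r(sx^-))$. The statement for $r+1$ follows from (1).

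In the limit the pieces are the $G_x$, with the structure maps of $G$. ∎

**Lemma 7.2.** *Let $W,W'$ be glued flags, and let $\phi_C:F_C(W)\to F_C(W')$ be a morphism for each word $C$. Then some morphism $W\to W'$ induces all the $\phi_C$. It is an isomorphism if all the $\phi_C$ are.*

*Proof.* Decompose $W$ and $W'$ into standard modules for the limit flags. Use $\phi_x$ on the pure summand of index $x$, and $E\otimes\phi_x$ on the summand of type $(x,sx)$. This gives a graded $E$-linear map $f$ which preserves the limit flags and induces the $\phi_x$.

Fix $N\geq0$. Choose $r$ so large that, in degrees $-N-1,\dots,N$, the stage $r$ flags of $W\oplus W'$ are the limit flags. Then $f$ commutes with the stage $r$ gluings at sources with degree in $\Sigma=\{-N,\dots,N\}$.

Apply Lemma 6.1 successively to pass from stage $r$ down to stage 0. Each correction lowers the flags at some stage, and hence lowers the limit flags. So the corrected map still preserves the limit flags and induces the $\phi_x$.

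Let $\mathcal A_N$ be the set of families of $E$-linear maps $W_i\to W_i'$, for $-N-1\le i\le N$, which preserve the limit flags, induce the $\phi_x$, and commute with the stage 0 gluings at sources with degree in $\Sigma$. We have shown that $\mathcal A_N\ne\emptyset$. It is an affine subspace of a finite-dimensional $k$-space, since $k$ acts centrally on $L$.

The images of the restriction maps $\mathcal A_{N'}\to\mathcal A_N$ therefore stabilize as $N'$ increases. Hence the inverse limit of the $\mathcal A_N$ is non-empty, and any element of it is the required morphism.

Finally, the limit flags are finite in each degree. So a morphism which is bijective on all their pieces is bijective, and its inverse preserves the flags and commutes with the gluings. ∎

## 8. Proofs of the main results

*Proof of Theorem 1.1.* Compose the functors $F_C$ with the functor of Lemma 5.1. By Lemmas 5.1 and 7.2, two minimal complexes are isomorphic if and only if all the $F_C$ take isomorphic values on them. In particular, a minimal complex killed by all the $F_C$ is zero. Lemma 7.1 now gives (i), and shows that any minimal complex $X$ satisfies
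$$X\cong\bigoplus_CX(C,F_C(X)).$$
The sum is finite in each degree. Part (ii) follows from Lemma 3.2 and the Krull–Remak–Schmidt property for finite-dimensional modules.

A minimal complex in degrees $0,1$ is the direct sum of a minimal projective presentation of its cokernel and a projective module placed in degree 1. Minimal presentations are unique up to isomorphism and compatible with direct sums, so (iii) follows. ∎

*Proof of Theorem 1.2.* Here $D=F$ and $B=k$. We identify $L$ with $F$ using $\pi$.

Let $\sigma$ be the $k$-automorphism of $F$ which sends $\theta$ to the other root of its minimal polynomial. Thus $\sigma=1$ in the exceptional case. Let $\delta:F\to F$ be the $k$-linear map with $\delta(1)=0$ and $\delta(\theta)=1$. Checking on the basis $1,\theta$ gives
$$\delta^2=0,\qquad \delta(\lambda\mu)=\sigma(\lambda)\delta(\mu)+\delta(\lambda)\mu .$$
We have $E=F\oplus F\delta\cong M_2(k)$. An $E$-module $W$ is $F\otimes_kV$ with $V=\ker\delta$. An isomorphism $K\otimes G_x\to G_{sx}$ is a $\sigma$-semilinear bijection $G_x\to G_{sx}$.

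If $b_x$ is a basis of $G_x$, then $E\otimes G_x$ has $F$-basis $b_x$, $b_{sx}=\delta b_x$. The kernel of $\delta$ on it has $k$-basis
$$e_x=b_x-\theta b_{sx},\qquad e_{sx}=b_{sx}.$$
Hence the presentation defining $M(C,T)$ is the complex $X(C,G)$ for the following representation. All the $G_x$ are $F^r$, special vertices carry the $k$-structure $k^r$, and all structure maps have identity matrices, except for $T$ at the chosen source. By transporting bases along the edges, every representation can be put in this form. It remains to list the indecomposable ones.

For a line with at most one special vertex, the ring in Lemma 3.2 is $F$ or $M_2(k)$. There is exactly one indecomposable, and it has $r=1$. The only word in degrees $0,1$ with no vertex of degree 0 is a single stalk of degree 1, by (W4). It is omitted in accordance with Theorem 1.1(iii).

In a cycle each $t$-edge changes the degree by $\pm1$, so the number of $t$-edges is even. The number of $s$-edges is the same. A change of basis is twisted by $\sigma$ at each $s$-edge, so it returns unchanged. Thus representations are classified by $T$ up to similarity over $F$, which gives (ii).

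For a line with two special vertices, the bases at the two ends can be changed independently by matrices over $k$, and these are fixed by $\sigma$. So representations are classified by $T$ up to $T\mapsto PTP'$ with $P,P'\in GL_r(k)$. Writing $T=T_0+\theta T_1$, this is the classification of pencils $(T_0,T_1)$ over $k$ with $\det(T_0+\theta T_1)\ne0$. Such pencils are regular, and the Weierstrass normal form gives (iii).

Finally, the torsion-free rank of $M(C,T)$ is that of $\Gamma\otimes_RM(C,T)$, which is $r$ times the number of stalks of degree 0 in $C$. There are no stalks in cases (ii) and (iii), and at most two in case (i), where $r=1$. ∎
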